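\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[pdfencoding=auto,colorlinks,linkcolor=,citecolor=]{hyperref}

\newcommand{\DD}{\mathsf{D}}
\newcommand{\Db}{\DD^{\mathsf{b}}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\iHom}{\mathcal{H}\mathit{om}}
\newcommand{\iEnd}{\mathcal{E}\mathit{nd}}
\newcommand{\ik}{\mathsf{ik}}
\newcommand{\pk}{\mathsf{pk}}
\newcommand{\tk}{\mathsf{tk}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\KInj}{\mathsf{KInj}}
\newcommand{\KInjb}{\KInj^{\mathsf{b}}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\stmod}{\mathsf{stmod}}
\newcommand{\StMod}{\mathsf{StMod}}
\newcommand{\StModb}{\StMod^{\mathsf{b}}}
\newcommand{\Thick}{\mathsf{Thick}}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
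\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{Finitely generated cohomology, and $p$-nilpotent centralisers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benson and Greenlees made seven conjectures about objects with finitely
generated cohomology for a finite group $G$ in characteristic $p$. They
proved them when the elements of order $p$ have $p$-nilpotent
centralisers, using Benson's theorem on the nucleus of the principal
block. We give a direct proof, by an induction on $p$-subgroups $P$ in
which $G$ acts on $U/P$ for a unitary group $U$. It uses no block theory,
no support varieties and no local cohomology.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite group $G$, a field $k$ of prime characteristic $p$, and a
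Sylow $p$-subgroup $S$ of $G$. Every finite dimensional $kG$-module has
finitely generated cohomology. Benson and Greenlees~\cite{BG} asked how
far the converse holds once objects with no cohomology are discounted.
They did so for the stable module category $\StMod(kG)$, for the homotopy
category $\KInj(kG)$ of complexes of injective modules, and for the
derived category $\DD(C^*BG)$ of the cochain algebra $C^*BG=C^*(BG;k)$.

We keep their terminology. The full subcategories $\StModb(kG)$,
$\KInjb(kG)$ and $\Db(C^*BG)$ are defined by requiring
$\hat H^{\ge 0}(G,-)$, $H^*(G,-)$ and $H^*(-)$, respectively, to be
finitely generated over $H^*(G,k)$. The subcategories $\StMod^0(kG)$ and
$\KInj^0(kG)$ are defined by the vanishing of $\hat H^*(G,-)$ and of
$H^*(G,-)$. A map whose cone lies in one of these last two is a
\emph{cohomology equivalence}, and objects joined by a zig-zag of such
maps are \emph{cohomologically equivalent}.

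Our aim is a short proof of the following, which is Theorem~1.9
of~\cite{BG}. Its seven parts are Conjectures~1.1--1.7 of that paper, in
the same order.

\begin{theorem}\label{th:main}
Suppose that $C_G(x)$ is $p$-nilpotent for each $x\in G$ of order $p$.
\begin{enumerate}
\item Each module in $\StModb(kG)$ is cohomologically equivalent to a
finite dimensional module.
\item $\StModb(kG)=\Thick(\stmod(kG),\StMod^0(kG))$.
\item Each complex in $\KInjb(kG)$ is cohomologically equivalent to one
in $\Db(kG)$.
\item $\KInjb(kG)=\Thick(\Db(kG),\KInj^0(kG))$.
\item Each object of $\Db(C^*BG)$ is isomorphic to $C^*(BG;Y)$ for some
$Y$ in $\Db(kG)$.
\item $\Db(C^*BG)=\Thick(C^*(BG;Y)\mid Y\in\Db(kG))$.
\item $\Db(C^*BG)=\Thick(C^*BS)$.
\end{enumerate}
\end{theorem}

The proof in~\cite{BG} rests on the fact that, for these groups, $k$
generates the stable category of the principal block. This comes from the
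theory of the nucleus, begun by Benson, Carlson and Robinson~\cite{BCR}
and completed by Benson~\cite{B} using support varieties and Rickard's
idempotent modules~\cite{R}. To move between the three categories, the
proof also calls on a theorem of~\cite{BCR} about gaps in Tate
cohomology, and on the local cohomology spectral sequence of
Greenlees~\cite{G}. Benson and Carlson~\cite{BC} have proved (2) for some
further groups, and Peirce~\cite{P} has considered analogues for compact
Lie groups. For the groups in Theorem~\ref{th:main}, the paper~\cite{BC}
again relies on~\cite{B,BCR}.

We use none of these results. We embed $G$ in a unitary group $U$, and
for a $p$-subgroup $P$ of $G$ we let $G$ act on $U/P$. The action on
homology is trivial, and the isotropy groups are $p$-groups of order at
most $|P|$. The set where this order is attained has a component whose
stabiliser lies between $P$ and $PC_G(P)$. For a module built from $k$,
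these observations carry finiteness of cohomology from $G$ down to $P$,
by induction on $|P|$. This is Theorem~\ref{th:key}, the only place where
centralisers appear. Parts (1) and (2) follow at once in
Section~\ref{se:stmod}. In Section~\ref{se:kinj} we obtain (3) and (4) by
splicing two complexes, and Section~\ref{se:cochains} completes the proof.

Section~\ref{se:equiv} is not needed for Theorem~\ref{th:main}. It shows
that the same lemmas give the equivalences between the conjectures which
are stated in~\cite{BG} for arbitrary $G$.

The use of an embedding in $U$ goes back to Venkov~\cite{V}, and the
analysis of homogeneous spaces of $U$ by isotropy groups and components
of fixed point sets to Quillen~\cite{Q}. The plan of reducing to a
$p$-nilpotent centraliser is that of~\cite{BCR,B}, although we carry it
out by different means. Smaller borrowings are noted where they
occur.\bigskip

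\noindent
{\bf Notation.} Complexes are indexed cohomologically, so chains on a
space lie in degrees $\le 0$. Chains have coefficients in $k$. Tensor
products are over $k$, with diagonal action, and are totalised using
direct sums. We write $\ik$, $\pk$ and $\tk$ for injective, projective
and Tate resolutions of $k$. The stable and bounded derived categories of
finite dimensional modules are $\stmod(kG)$ and $\Db(kG)$. The thick and
localising subcategories generated by given objects are denoted $\Thick$
and $\Loc$.

\section{\texorpdfstring{The category $\KInj(kG)$}{The category KInj(kG)}}

In this section $G$ is any finite group. For a subgroup $L$ and a complex
$X$ of injective $kL$-modules, $H^*(L,X)$ means the cohomology of the
complex of fixed points $X^L$. We use the following standard facts. For
(a) and (b) see Benson and Krause~\cite{BK}.

\begin{enumerate}
\item[(a)] The tensor identity of $\KInj(kG)$ is $\ik$, and $H^*(G,X)$ is
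the graded space of maps from $\ik$ to $X$. The functor
$C\mapsto\ik\otimes C$ identifies $\Db(kG)$ with the bounded below
complexes of injectives having finite dimensional total homology, up to
homotopy equivalence. In particular, $C\mapsto C\otimes X$ is an exact
functor $\Db(kG)\to\KInj(kG)$ for each $X$ in $\KInj(kG)$.

\item[(b)] The functor $M\mapsto\tk\otimes M$ identifies $\StMod(kG)$
with the acyclic complexes in $\KInj(kG)$, and
$\hat H^*(G,M)=H^*(G,\tk\otimes M)$. Each $X$ in $\KInj(kG)$ lies in a
triangle $\pk\otimes X\to X\to\tk\otimes X\to\Sigma\pk\otimes X$.

\item[(c)] A complex of injectives is \emph{minimal} if the differential
kills the socle of each term. Every complex of injectives is the direct
sum of a contractible complex and a minimal one, its \emph{minimal
model}, and homotopy equivalent minimal complexes are
isomorphic~\cite[Appendix~B]{K}. If $X$ is minimal and $V$ is simple then
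$\Hom_{kG}(V,X)$ has zero differential. In particular
$H^n(G,X)=(X^n)^G$.

\item[(d)] If $A$ is a compact object of a triangulated category with
coproducts, then every object receives a map from an object of $\Loc(A)$
which induces an isomorphism on $\Hom^*(A,-)$; see~\cite[\S1]{N}. This
applies to $k$ in $\StMod(kG)$ and to $\ik$ in $\KInj(kG)$, and the maps
it provides are cohomology equivalences.

\item[(e)] The ring $H^*(G,k)$ is Noetherian, and $H^*(G,V)$ is finitely
generated over it for every finite dimensional module $V$~\cite{E,V}.
\end{enumerate}

The next two lemmas are routine; the first is also Lemma~3.4
of~\cite{BG}.

\begin{lemma}\label{le:sylow}
We have $\Db(kG)=\Thick(k(G/S))$.
\end{lemma}
\begin{proof}
A finite dimensional module $V$ is a summand of $\ind_S^G\res^G_S V$.
Inducing a composition series of $\res^G_S V$ filters the latter by
copies of $k(G/S)$.
\end{proof}

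\begin{lemma}\label{le:easy}
In parts {\rm (2)}, {\rm (4)} and {\rm (6)} of Theorem~\ref{th:main}, the
right hand side is contained in the left hand side.
\end{lemma}
\begin{proof}
By (e), the left hand sides of (4) and (6) are thick and contain the
stated generators. For (2), the same is true of the subcategory of
$\StModb(kG)$ where $\hat H^{\ge n}(G,-)$ is finitely generated for every
$n\in\bZ$.
\end{proof}

\section{The unitary group}

Choose an embedding of $G$ in a unitary group $U$. For a subgroup $P$ of
$G$, left translation is a smooth action of $G$ on the closed manifold
$U/P$. By equivariant triangulation~\cite{I}, this makes $U/P$ a finite
$G$-CW complex, and we write $C_*$ for cellular chains. Since $U$ is path
connected, $G$ acts trivially on the homology of $U/P$. Hence
\begin{equation}\label{eq:trivial}
C_*(U/P)\in\Thick(k)\subseteq\Db(kG).
\end{equation}

\begin{theorem}\label{th:key}
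Suppose that $C_G(x)$ is $p$-nilpotent for each $x\in G$ of order $p$.
Let $T$ be a minimal complex in $\Loc(\tk)$. If $H^n(G,T)$ is finite
dimensional for all large $n$, then $T^n$ is finite dimensional for all
large $n$.
\end{theorem}
\begin{proof}
For a subgroup $L$ of $G$, let $\cC_L$ be the thick subcategory of
$\Db(kL)$ consisting of those $C$ for which $H^n(L,C\otimes T)$ is finite
dimensional for all large $n$. For $L'\le L$, the isomorphism
$((\ind_{L'}^L C)\otimes T)^L\cong(C\otimes T)^{L'}$ gives
\begin{equation}\label{eq:shapiro}
C\in\cC_{L'}\iff\ind_{L'}^L C\in\cC_L.
\end{equation}
We are given that $k\in\cC_G$. We claim that $k\in\cC_P$ for every
$p$-subgroup $P$, and we use induction on $|P|$. The case $P=1$ holds
because $T$ is acyclic, so let $P\ne 1$.

The isotropy group of a point $uP$ of $U/P$ is $G\cap uPu^{-1}$, a
$p$-group of order at most $|P|$. The points where the order equals $|P|$
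form the $G$-subcomplex
\[ F=\{uP\mid uPu^{-1}\subseteq G\}. \]
The terms of $C_*(U/P,F)$ are finite sums of modules $k(G/Q)$, where $Q$
is a $p$-group with $|Q|<|P|$. So this complex is in $\cC_G$, by
induction and~\eqref{eq:shapiro}. So is $C_*(U/P)$,
by~\eqref{eq:trivial}, and hence so is $C_*(F)$. Let $F_0$ be the
component of $F$ containing the identity coset, and let $L$ be its
stabiliser in $G$. Then $\ind_L^G C_*(F_0)$ is a summand of $C_*(F)$, and
therefore
\[ C_*(F_0)\in\cC_L. \]

A path in $F_0$ starting at the identity coset lifts to a path $u_t$ in
$U$ starting at $1$. For $x\in P$, the path $u_txu_t^{-1}$ lies in the
finite set $G$, so it is constant. Thus every point of $F_0$ has the form
$uP$ with $u\in C_U(P)$. It follows that $P$ acts trivially on $F_0$.
Taking the point to be $gP$ with $g\in L$, it also follows that
$P\le L\le PC_G(P)$. So $L$ centralises an element of order $p$ in
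$Z(P)$, and is therefore $p$-nilpotent. Let $N$ be its normal
$p$-complement. Since $P$ is normal in $L$ too, $PN=P\times N$ is a
normal subgroup of $p$-power index in $L$.

All composition factors of $k(L/PN)$ are trivial, so $\cC_L$ contains
\[ k(L/PN)\otimes C_*(F_0)\cong\ind_{PN}^L\res^L_{PN}C_*(F_0). \]
By~\eqref{eq:shapiro}, the restriction of $C_*(F_0)$ is in
$\cC_{P\times N}$. Here $P$ acts trivially and $kN$ is semisimple, so
this restriction has $H_0(F_0)=k$ as a summand. Hence
$k\in\cC_{P\times N}$. Now the restriction map
\[ H^*(P\times N,-)\to H^*(P,-) \]
is an isomorphism on $\tk$, because $|N|$ is prime to $p$. Both functors
are homological and preserve coproducts, so it is an isomorphism on all
of $\Loc(\tk)$, and in particular on $T$. Thus $k\in\cC_P$, which proves
the claim.

Taking $P=S$ gives $k(G/S)\in\cC_G$, so $\cC_G=\Db(kG)$ by
Lemma~\ref{le:sylow}. For each of the finitely many simple modules $V$,
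minimality gives
\[ \Hom_{kG}(V,T^n)\cong H^n(G,\Hom_k(V,k)\otimes T), \]
and this is finite dimensional for large $n$. So for large $n$ the socle
of $T^n$ is finite dimensional, and hence so is its injective hull $T^n$.
\end{proof}

\section{\texorpdfstring{The conjectures in $\StMod(kG)$}
{The conjectures in StMod(kG)}}\label{se:stmod}

\begin{proof}[Proof of Theorem~\ref{th:main}, parts {\rm (1)} and {\rm (2)}]
Let $M$ be in $\StModb(kG)$. By (d), there is a cohomology equivalence
$M'\to M$ with $M'$ in $\Loc(k)$. Theorem~\ref{th:key} applies to the
minimal Tate resolution $T$ of $M'$. So for large $n$ the kernel
$\Omega^{-n}M'$ of $T^n\to T^{n+1}$ is finite dimensional, and $M'$ is
stably isomorphic to a finite dimensional module. This proves (1). The
cone of $M'\to M$ is in $\StMod^0(kG)$, so (2) follows using
Lemma~\ref{le:easy}.
\end{proof}

\section{\texorpdfstring{The conjectures in $\KInj(kG)$}
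{The conjectures in KInj(kG)}}\label{se:kinj}

We need two lemmas, valid for every finite group. The first is proved
in~\cite[4.6, 4.7]{BG} using local cohomology. We use $C_*(U)$ instead,
which serves as a Koszul complex in the manner of Dwyer, Greenlees and
Iyengar~\cite[\S5]{DGI}, together with an algebraic form of Milnor's
infinite join~\cite{M}.

\begin{lemma}\label{le:tate}
If $X$ is in $\KInjb(kG)$ then $H^n(G,X)\to H^n(G,\tk\otimes X)$ is
bijective for all large $n$. If $X$ is in $\KInj^0(kG)$ then it is
bijective for all $n$.
\end{lemma}
\begin{proof}
Let $C=C_*(U)$, a bounded complex of free $kG$-modules.
By~\eqref{eq:trivial} with $P=1$, the module $H^*(G,C\otimes X)$ is
finitely generated. An element of $H^d(G,k)$ acts on it through a map
$C\to\Sigma^dC$, which is zero if $d>\dim U$. So there is an integer $b$
with $H^n(G,C\otimes X)=0$ for $n>b$. If $X$ is in $\KInj^0(kG)$ then any
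$b$ will do.

Let $D$ be the mapping cone of the augmentation $C\to k$, so that
$k\subseteq D$ and $D/k=\Sigma C$. The inclusions
\[ k\subseteq D\subseteq D^{\otimes 2}\subseteq D^{\otimes 3}
\subseteq\cdots \]
are zero on homology, so the union is acyclic. It consists of $k$ in
degree zero and free modules in negative degrees. Removing $k$ and
shifting, we obtain a choice of $\pk$ with an exhaustive increasing
filtration whose quotients are the $D^{\otimes j}\otimes C$ for $j\ge 0$.

The homology of $D^{\otimes j}$ has trivial $G$-action, so in $\Db(kG)$
this complex is an iterated extension of objects $\Sigma^ik$ with
$i\ge 0$. Hence $H^n(G,D^{\otimes j}\otimes C\otimes X)=0$ for $n>b$.
Passing up the filtration and then to the union gives
$H^n(G,\pk\otimes X)=0$ for $n>b$. Now use the triangle in (b).
\end{proof}

In the second lemma, the choice of a subcomplex is borrowed from the
proof of~\cite[Proposition~4.4]{BG}.

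\begin{lemma}\label{le:splice}
Let $f\colon X\to T$ be a map of minimal complexes, with $X$ in
$\KInjb(kG)$ and $T$ acyclic. Suppose that for all $i\ge n$, the module
$T^i$ is finite dimensional and $H^i(G,f)$ is bijective. Then $X$ is
cohomologically equivalent to a complex in $\Db(kG)$.
\end{lemma}
\begin{proof}
Splice $X$ to $T$, forming the complex
\[ X'=\bigl(\,\cdots\to X^{n-2}\xrightarrow{d}X^{n-1}\xrightarrow{fd}
T^n\xrightarrow{d}T^{n+1}\to\cdots\bigr). \]
The map $X\to X'$ given by the identity in degrees below $n$, and by $f$
in the other degrees, is bijective on fixed points by (c). So it is a
cohomology equivalence.

The spaces $(X^i)^G=H^i(G,X)$ are finite dimensional, and there is an
$m<n$ such that they vanish for $i<m$. Put $Y^i=0$ for $i<m$, and
$Y^i=T^i$ for $i\ge n$. For $i=m,\dots,n-1$ in turn, let $Y^i$ be an
injective hull in $X^i$ of the finite dimensional module
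$(X^i)^G+dY^{i-1}$. Then $Y$ is a subcomplex of $X'$ containing all the
fixed points, so $Y\to X'$ is a cohomology equivalence. It is a bounded
below complex of finite dimensional injectives, exact in degrees above
$n$, and so it lies in $\Db(kG)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, parts {\rm (3)} and {\rm (4)}]
Let $X$ be in $\KInjb(kG)$. By (d) and (c), we may assume that $X$ is in
$\Loc(\ik)$ and is minimal. The minimal model $T$ of $\tk\otimes X$ is
then in $\Loc(\tk)$. By Lemma~\ref{le:tate}, the map $X\to T$ is
bijective on $H^i(G,-)$ for large $i$. So by Theorem~\ref{th:key}, $T^i$
is finite dimensional for large $i$, and Lemma~\ref{le:splice} gives (3).
Cones of cohomology equivalences are in $\KInj^0(kG)$, so (4) follows
using Lemma~\ref{le:easy}.
\end{proof}

\section{\texorpdfstring{The conjectures in $\DD(C^*BG)$}
{The conjectures in D(C*BG)}}\label{se:cochains}

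We recall the following from~\cite[\S4]{BK}. For any finite group, the
differential graded algebra $\iEnd_{kG}(\ik)$ is quasi-isomorphic to
$C^*BG$. The module $C^*(BG;X)$ is the complex of homomorphisms
$\iHom_{kG}(\ik,X)$, whose cohomology is $H^*(G,X)$. The exact functor
\[ C^*(BG;-)\colon\KInj(kG)\to\DD(C^*BG) \]
restricts to an equivalence $\Loc(\ik)\simeq\DD(C^*BG)$.

\begin{proof}[Proof of Theorem~\ref{th:main}, parts {\rm (5)}--{\rm (7)}]
Each object of $\Db(C^*BG)$ is isomorphic to some $C^*(BG;X)$, and then
$X$ is in $\KInjb(kG)$. Since $C^*(BG;-)$ inverts cohomology
equivalences, (3) gives (5), and (6) follows using Lemma~\ref{le:easy}.
By Lemma~\ref{le:sylow}, the right hand side of (6) is generated by the
image of $k(G/S)$. This image is
\[ \iHom_{kG}(\ik,\ind_S^G\res^G_S\ik)\cong\iEnd_{kS}(\ik)\simeq C^*BS. \]
So (6) is equivalent to (7), and the proof is complete.
\end{proof}

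\section{The equivalences}\label{se:equiv}

The argument above did not pass through the equivalences between the
conjectures given in~\cite{BG}. For completeness we deduce these from
Lemmas~\ref{le:tate} and~\ref{le:splice}. We identify $\StMod(kG)$ with
the acyclic complexes, and write $X^{\ge m}$ for the subcomplex of $X$
formed by its terms in degrees $\ge m$.

\begin{theorem}
For an arbitrary finite group $G$, statements {\rm (1)}, {\rm (3)} and
{\rm (5)} of Theorem~\ref{th:main} are equivalent, and so are statements
{\rm (2)}, {\rm (4)}, {\rm (6)} and {\rm (7)}.
\end{theorem}
\begin{proof}
By (d) and Section~\ref{se:cochains}, the functor $C^*(BG;-)$ identifies
$\DD(C^*BG)$ with the Verdier quotient $\KInj(kG)/\KInj^0(kG)$. As
in~\cite{BG}, this gives (3)$\Leftrightarrow$(5) and
(4)$\Leftrightarrow$(6). The proof of (6)$\Leftrightarrow$(7) above used
no hypothesis on $G$.

If $T$ is a minimal complex in $\StModb(kG)$ then $T^{\ge 0}$ is in
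$\KInjb(kG)$. It is an injective resolution of a module with Tate
resolution $T$, so $\tk\otimes T^{\ge 0}\simeq T$. The functor
$\tk\otimes-$ takes $\Db(kG)$ into $\stmod(kG)$, and by
Lemma~\ref{le:tate} it takes $\KInj^0(kG)$ into $\StMod^0(kG)$. Hence (3)
implies (1), and (4) implies (2).

For the converses, it is enough to consider a minimal complex $X$ in
$\KInjb(kG)\cap\Loc(\ik)$. Let $T$ be the minimal model of
$\tk\otimes X$. After a shift, Lemma~\ref{le:tate} lets us assume that
$X\to T$ is bijective on $H^{\ge 0}(G,-)$, so that $T$ is in
$\StModb(kG)$.

Assume (1). Then $T$ is cohomologically equivalent to the minimal Tate
resolution $T'$ of a finite dimensional module. Since $T$ is in
$\Loc(\tk)$, maps from $T$ lift along cohomology equivalences in
$\StMod(kG)$. So there is a single cohomology equivalence $T\to T'$, and
Lemma~\ref{le:splice} applied to $X\to T'$ gives (3).

Assume (2), and put $\cT=\Thick(\Db(kG),\KInj^0(kG))$. Consider the
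complexes whose minimal model $W$ has $W^{\ge m}\in\cT$ for all $m$. They
form a thick subcategory, by (c) and the fact that the truncated cone of
a map $W\to W'$ is the cone of $W^{\ge m+1}\to (W')^{\ge m}$. This
subcategory contains $\stmod(kG)$ and $\StMod^0(kG)$, and hence it
contains $T$. Since $X^{\ge 0}\to T^{\ge 0}$ is a cohomology equivalence,
$X^{\ge 0}$ is in $\cT$. So is $X/X^{\ge 0}$, by Lemma~\ref{le:splice}
applied to its map to the zero complex. Thus $X$ is in $\cT$, which
gives (4).
\end{proof}

\begin{remark}
Lemma~\ref{le:splice} replaces the step in the proof
of~\cite[Theorem~4.8]{BG} where an object of $\Loc(\ik)$ with finite
dimensional cohomology is taken to lie in $\Db(kG)$. In general this
holds only up to cohomology equivalence. Indeed, if the object of
$\Loc(\ik)$ corresponding to the $C^*BG$-module $k$ lies in $\Db(kG)$,
then $k$ is compact over $C^*BG$. By the proof
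of~\cite[Theorem~7.3]{BG}, this forces $G$ to be $p$-nilpotent.
\end{remark}

\end{document}
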